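# A second family of anti-resonances in weakly precompressed woodpile chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We study travelling waves in woodpile chains with small mass ratio and weak precompression. The contact law is a power with any non-integer exponent $\alpha>1$, including the Hertzian value $3/2$. Existing formulas for the exponentially small tails of these waves are formal and rest on approximations of the leading-order solitary wave. We work with the exact wave and prove that its nearest complex singularities are branch points at which the overlap of adjacent particles vanishes. We then construct exact nanoptera and prove an asymptotic formula for their tail amplitude. The formula has two oscillating factors. One gives the known anti-resonances. The other gives a second infinite family of mass ratios at which the chain carries exact solitary waves. The two families account for all symmetric solitary waves near the leading-order wave, and the second is much denser than the first when the precompression is weak.

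## 1 Introduction

### 1.1 Motivation

A woodpile chain is modelled as a granular chain in which each particle carries a light resonator. A pulse moving along the chain excites the resonators and usually leaves an oscillating tail [4]. For special parameters, called anti-resonances, the tail is absent.

Deng and Lustri [1] calculated the tail by formal exponential asymptotics, using a fitted hyperbolic tangent as the leading-order wave. At zero precompression they found two Stokes curves, whose contributions cancel at one sequence of mass ratios. They followed the fitted singularities as the precompression increases, and concluded that this picture persists up to a critical precompression.

We determine the tail rigorously, without fitting, when the precompression is positive and small relative to the wave amplitude. Let $\Omega$ be the resonator wavenumber, which is large when the mass ratio is small. We prove that the tail amplitude behaves like

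$$
\Omega^{-\alpha-2}\,\mathrm e^{-y_*\Omega}\,\bigl|\sin(\Omega/2)\cos(x_*\Omega+\vartheta)\bigr|,
$$

where $x_*+\mathrm iy_*$ is a complex zero of the overlap. The cosine produces exact solitary waves that the earlier analyses do not predict. The result holds at every positive precompression if the wave is fast enough. It does not cover exactly zero precompression.

### 1.2 Granular chains

Adjacent particles in a granular chain repel with a force proportional to the $\alpha$-th power of their overlap [9]. Without resonators, solitary waves exist by the theorem of Friesecke and Wattis [10], and bell-shaped waves were constructed in [12, 13]. English and Pego [11] wrote the uncompressed problem as a convolution equation and proved double-exponential decay. We need a sharper form of this decay, because the relevant singularities lie where the pulse falls to the level of the precompression.

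### 1.3 Nanoptera

A nanopteron consists of a localized core and a non-decaying tail that is small beyond all orders [14]. Formal tail calculations for woodpile chains appear in [2] for strong precompression, and in [1, 3] for the strongly nonlinear regime. The fit of [20] used in [1] is replaced in [3] by numerical rational approximation.

The known anti-resonance condition is $\Omega\in2\pi\mathbb N$ [5]. Kevrekidis, Stefanov and Xu [6] constructed solitary waves under this condition at zero precompression. Faver, Goodman and Wright [7] did so for smooth potentials, assuming that the leading-order wave is nondegenerate. Under a similar assumption, Faver [8] constructed nanoptera for the cubic potential and showed that their tails are small beyond all orders, without a leading-order formula.

It was observed in [7] that a solitary wave requires $\sin(\Omega/2)\,\hat g(\Omega)=0$, where $g$ is the contact force. The authors asked, in the setting of [8], whether solitary waves can occur when $\Omega\notin2\pi\mathbb N$. We show that for the Hertzian force they do.

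### 1.4 Paper outline

Section 2 sets up the method. Section 3 states and proves the main theorem. Section 4 considers the limit of vanishing precompression and compares the result with [1]. Section 5 concludes. Two parts of the proof are given in the appendices.

## 2 Exponential asymptotics

We express the tail as a Fourier integral of the force and move the contour up to the nearest singularities, in the spirit of [16]. This section collects the tools.

Write $Df(x)=f(x+\frac12)-f(x-\frac12)$ and $\hat f(\Omega)=\int f\,\mathrm e^{\mathrm i\Omega x}\,\mathrm dx$. Let $\Pi$ be the indicator function of $[-\frac12,\frac12]$ and let $\Lambda=\Pi*\Pi=(1-|x|)_+$, so that $(\Lambda*f)''=D^2f$. The force is

$$G(r)=[\delta+r]_+^\alpha-\delta^\alpha .$$

Let $\mathcal X$ be the Banach algebra of continuous complex functions with $\mathrm e^{|x|}f(x)\to0$ at infinity, with norm $\|f\|=\sup\mathrm e^{|x|}|f|$. Let $X$ be its subspace of real even functions. For $f$ holomorphic in a strip, put $\|f\|_y=\|f(\cdot+\mathrm iy)\|$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

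For $g\in X$, the equation $q''+\Omega^2q=g$ has a decaying solution only if $\hat g(\Omega)=0$. To remove this obstruction, set $\sigma=\tanh x$ and

$$
\varphi=\frac{(\partial_x^2+\Omega^2)(\sigma\sin\Omega x)}{2\Omega}=\sigma'\cos\Omega x+\frac{\sigma''\sin\Omega x}{2\Omega},\qquad
Tg=\frac{\sin\Omega|\cdot|}{2\Omega}*g-\frac{\hat g(\Omega)}{2\Omega}\,\sigma\sin\Omega x .
$$

For $x\ge0$ we have

$$Tg(x)=\frac1\Omega\int_0^\infty\sin(\Omega t)\,g(x+t)\,\mathrm dt+\frac{\hat g(\Omega)}{2\Omega}(1-\sigma)\sin\Omega x .$$

Hence $T$ maps $X$ to $X$ and depends continuously on $\Omega$. For $\Omega\ge1$,

$$
(Tg)''+\Omega^2Tg=g-\hat g(\Omega)\varphi,\qquad \Omega\|Tg\|+\|(Tg)'\|\lesssim\|g\| . \tag{1}
$$

We shall continue into the complex plane solutions of

$$
\rho''=D^2\bigl(g-\kappa q-\nu M\varphi\bigr),\qquad q''+\Omega^2q=g-M\varphi,\qquad g=G(\rho), \tag{2}
$$

where $\kappa,\nu,M$ are constants. We include the single equation $\rho''=D^2g$, in which $q$ is absent.

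**Lemma 1.** *Let $(\rho,q)$ be a real solution of (2) with $\rho,\rho',q,q'\in\mathcal X$ and $\inf(\delta+\rho)>0$. There is $Y\in(0,1]$ such that $\rho$, $q$ and $\log(1+\rho/\delta)$ extend holomorphically to $|\operatorname{Im}\xi|<Y$, with translates that are holomorphic as $\mathcal X$-valued functions. If $Y<1$ and $\rho$ is bounded in this strip, then $\inf|\delta+\rho|=0$ there.*

*Proof.* Put $\ell=\log(1+\rho/\delta)$, so that $\ell'=\delta^{-1}\mathrm e^{-\ell}\rho'$ and $g=\delta^\alpha(\mathrm e^{\alpha\ell}-1)$. The translates $\zeta\mapsto(\ell,\rho',q,q')(\cdot+\zeta)$ solve an ordinary differential equation in $\mathcal X^4$. Its right-hand side is entire in the unknowns, Lipschitz on bounded sets, and holomorphic for $|\operatorname{Im}\zeta|<\pi/2$.

Continue the solution along $\zeta=\mathrm iy$ to the maximal height $Y\le1$. By the identity theorem, real increments of $\zeta$ still act as translations. Together with reflection, this gives the extension to the strip.

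If $|\delta+\rho|$ is bounded above and below, then $\operatorname{Re}\ell$ is bounded and the right-hand side grows at most linearly. The solution then stays bounded and continues past $Y$, so $Y=1$. ∎

In the strip, $(\delta+\rho)^\alpha$ always denotes the branch continued from the real axis. Integrating $g'$ from infinity along a horizontal line gives

$$
\|g\|_y\le\|g'\|_y\le\alpha(\delta+\|\rho\|_y)^{\alpha-1}\|\rho'\|_y . \tag{3}
$$

## 3 Woodpile chain with weak precompression

We use the scaled equations of [1], with precompression $\Delta$, spring constant $k$ and mass ratio $\eta^2$:

$$
\ddot u_n=[\Delta+u_{n-1}-u_n]_+^\alpha-[\Delta+u_n-u_{n+1}]_+^\alpha-k(u_n-v_n),\qquad \eta^2\ddot v_n=k(u_n-v_n).
$$

For a wave of speed $c>0$, write $(u_n,v_n)=c^{2/(\alpha-1)}(U,V)(n-ct)$ and

$$
\delta=\Delta c^{-2/(\alpha-1)},\qquad \kappa=\frac k{c^2},\qquad \nu=\frac{\eta^2}{1+\eta^2},\qquad \Omega=\sqrt{\frac\kappa\nu}=\frac{\sqrt{k(1+\eta^2)}}{c\eta}.
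$$

In terms of the strain $r=-DU$ and the relative displacement $Z=U-V$, we consider

$$
r=(1-\nu)\Lambda*G(r)-\nu DZ,\qquad Z''+\Omega^2Z=-DG(r). \tag{4}
$$

Every localized travelling wave satisfies (4). Conversely, a solution of (4) gives a travelling wave through $U'=-(1-\nu)\Pi*G(r)+\nu Z'$ and $V=U-Z$. By a *solitary wave* we mean a nonzero solution with $r\in X$ and $Z\to0$ at infinity. Put $L=\log(1/\delta)$.

**Theorem.** *Let $\alpha>1$ be a non-integer and let $\gamma=\lceil\alpha\rceil-\alpha$. There is $\delta_0>0$ with the following property. For each $\delta\in(0,\delta_0)$ there are a positive solution $r_\delta\in X$ of $r=\Lambda*G(r)$ and real constants $x_*,y_*>0$, $B\ne0$ and $\vartheta$, depending only on $\alpha$ and $\delta$, such that the following hold for every fixed $\kappa>0$ and all sufficiently small $\eta$.*

*(i) System (4) has a solution with $r$ even and $\sup|r-r_\delta|=O(\eta^2)$, which converges exponentially to periodic travelling waves as $x\to\pm\infty$. The maximum of $|Z|$ in these periodic tails is*

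$$
\mathcal A=|B|\,\Omega^{-\alpha-2}\mathrm e^{-y_*\Omega}\,\Bigl|\sin\frac\Omega2\Bigr|\;\bigl|\cos(x_*\Omega+\vartheta)+\varepsilon(\eta)\bigr|\,\bigl(1+O(\eta^3)\bigr), \tag{5}
$$

*where $\varepsilon$ is continuous and $\varepsilon(\eta)=O(\eta^\gamma)$.*

*(ii) There is $\epsilon_0>0$, independent of $\eta$, such that a solitary wave with $\sup|r-r_\delta|\le\epsilon_0$ exists if and only if*

$$
\Omega\in2\pi\mathbb N\qquad\text{or}\qquad\cos(x_*\Omega+\vartheta)+\varepsilon(\eta)=0 .
$$

*(iii) For every large integer $m$, the second condition has a solution*

$$
\Omega_m=\frac{(m+\frac12)\pi-\vartheta}{x_*}+O(m^{-\gamma}), \tag{6}
$$

*and all of its solutions have this form. Infinitely many of the $\Omega_m$ lie outside $2\pi\mathbb N$.*

*(iv) As $\delta\to0$,*

$$
x_*=\frac{\log L}{\log\alpha}+O(1),\quad y_*\asymp\frac1L,\quad \vartheta=-\frac{\pi\alpha}2+O(L^{-2/3}),\quad B=\frac{4\pi}{\Gamma(-\alpha)}\Bigl(\frac{\pi\delta}{y_*}\Bigr)^{\alpha}\bigl(1+O(L^{-2/3})\bigr).
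$$

The mass ratios in the new family are $\eta_m^2=\kappa/(\Omega_m^2-\kappa)$.

In Sections 3.1 and 3.2, implied constants depend only on $\alpha$ unless stated otherwise. From Section 3.3 onwards they may depend on $\delta$ and $\kappa$, but not on $\eta$.

### 3.1 Leading-order solution

We begin with the uncompressed chain without resonators. The next lemma is proved in Appendix A.

**Lemma 2.** *There is a smooth, positive, log-concave $r_0\in X$ with $r_0=\Lambda*r_0^\alpha$, such that $f\mapsto f-\alpha\Lambda*(r_0^{\alpha-1}f)$ is invertible on $X$. With $h=-\log r_0$ and $\lambda=h'$, as $x\to+\infty$,*

$$
h\asymp\lambda\asymp\alpha^x,\qquad 0\le\lambda'\lesssim\alpha^{4x/3}, \tag{7}
$$

$$
\lambda(x)-\alpha\lambda(x-1)=O(\alpha^{x/3}),\qquad \frac{r_0(x-1)^\alpha}{r_0(x)}=\lambda(x)^2+O(\alpha^{4x/3}). \tag{8}
$$

We measure errors against the weight $W=\delta+r_0$. For fixed $p>0$ and $|x'-x|\le1$,

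$$
\alpha^{p|x|}r_0(x)\lesssim L^pW(x),\qquad W(x')^\alpha\lesssim L^2W(x),\qquad \delta W(x')^{\alpha-1}\lesssim(L^2\delta)^{1-1/\alpha}W(x). \tag{9}
$$

The first bound follows from (7) by treating $h\le2L$ and $h>2L$ separately. The second follows from the first and (8). For the third, the ratio $\delta W(x')^{\alpha-1}/W(x)$ is bounded both by $CL^2\delta/W(x')$ and by $W(x')^{\alpha-1}$. Take the geometric mean with weights $1-1/\alpha$ and $1/\alpha$.

**Lemma 3.** *For small $\delta$ there is a positive $r_\delta\in X$ with $r_\delta=\Lambda*G(r_\delta)$. The operator $\mathcal Lf=f-\Lambda*(G'(r_\delta)f)$ is invertible on $X$, and*

$$
|r_\delta-r_0|+|r_\delta'-r_0'|\lesssim L^{-1}W . \tag{10}
$$

*Proof.* Let $\beta=\frac12\min(1,\alpha-1)$. On bounded sets, $G'(r)-\alpha r_+^{\alpha-1}=O(\delta^{2\beta})$. The implicit function theorem therefore gives $r_\delta$, the invertibility of $\mathcal L$, and $\|r_\delta-r_0\|\lesssim\delta^{2\beta}$.

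We refine this estimate in the tail by comparison. Fix $x_1$ so large that $G$ has Lipschitz constant at most $\frac12$ on the values taken for $x\ge x_1-1$ by the functions below. Suppose that $r^-\le\Lambda*G(r^-)$ and $r^+\ge\Lambda*G(r^+)$ for $x\ge x_1$, and that $r^-\le r^+$ on $[x_1-1,x_1]$. Since $G$ is nondecreasing, the supremum of $(r^--r^+)_+$ over $x\ge x_1-1$ is at most half of itself, so it is zero.

Take

$$
r^-=r_0(x+s),\qquad r^+=(1-\delta^{1/2})\,r_0(x-s)+2^\alpha\delta^{(\alpha+1)/2},\qquad s=C_1\delta^\beta .
$$

The first is a subsolution because $G(r)\ge r^\alpha$ for $r\ge0$. The second is a supersolution because, by convexity,

$$
G(r^+)\le\bigl((1-\delta^{1/2})r_0(x-s)+2\delta\bigr)^\alpha\le(1-\delta^{1/2})\,r_0(x-s)^\alpha+2^\alpha\delta^{(\alpha+1)/2}.
$$

For large $C_1$ they enclose $r_\delta$ on $[x_1-1,x_1]$, and hence for all $x\ge x_1-1$. Thus $r_\delta>0$. Since $|W'|\lesssim LW$, we also obtain $|r_\delta-r_0|\lesssim\delta^\beta LW$ everywhere.

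Finally, $r_\delta'-r_0'=\Lambda'*\bigl((\delta+r_\delta)^\alpha-r_0^\alpha\bigr)$. By (9), this is $O\bigl((L^2\delta)^{1-1/\alpha}+\delta^\beta L^3\bigr)W$. ∎

### 3.2 Singularities of the leading-order solution

Define $x_0>0$ by $r_0(x_0)=\delta$, and put $\lambda_0=\lambda(x_0)$. By (7), $\alpha^{x_0}\asymp\lambda_0\asymp L$. Near $x_0$ the overlap $w_\delta=\delta+r_\delta$ resembles $\delta(1+\mathrm e^{-\lambda_0(\xi-x_0)})$, which vanishes at $x_0+\mathrm i\pi/\lambda_0$. We show that a true zero lies close to this point and that no singularity precedes it.

**Proposition 4.** *For small $\delta$ there is a point $\xi_*=x_*+\mathrm iy_*$ with*

$$
\lambda_0(\xi_*-x_0)=\mathrm i\pi+O(L^{-2/3})
$$

*such that $\log w_\delta$ is holomorphic in $|\operatorname{Im}\xi|<y_*$. The norms $\|r_\delta^{(j)}\|_y$, $j\le2$, are bounded for $0\le y<y_*$, so $w_\delta$ and $w_\delta'$ extend continuously to the boundary. The only zeros of $w_\delta$ on $\operatorname{Im}\xi=y_*$ are $\xi_*$ and $-\bar\xi_*$. Moreover,*

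$$
w_\delta'(\xi_*)=\delta\lambda_0\bigl(1+O(L^{-2/3})\bigr),\qquad \vartheta:=\alpha\lim_{y\uparrow y_*}\arg w_\delta(x_*+\mathrm iy)=-\frac{\pi\alpha}2+O(L^{-2/3}).
$$

*Proof.* Apply Lemma 1 to $r_\delta''=D^2G(r_\delta)$, and consider $0\le y<\min(Y,4/\lambda_0)$.

*An approximate continuation.* Put

$$R(x,y)=r_0(x)\,\mathrm e^{-\mathrm i\lambda(x)y},\qquad R^\alpha=r_0^\alpha\,\mathrm e^{-\mathrm i\alpha\lambda y}.$$

For large $x$, (8) gives

$$R^\alpha(x-1,y)=R(x,y)\bigl(\lambda^2+O(\alpha^{4x/3}+y\alpha^{7x/3})\bigr),$$

while $R^\alpha(x,y)$ and $R^\alpha(x+1,y)$ are $O(r_0(x))$. By symmetry and (9), for all $x$,

$$
|\partial_y^2R+D^2R^\alpha|\lesssim r_0\bigl(\alpha^{4|x|/3}+y\alpha^{7|x|/3}\bigr)\lesssim L^{4/3}W . \tag{11}
$$

*The error.* Let $e(x,y)=r_\delta(x+\mathrm iy)-R(x,y)$, and let $E(y)$ be the supremum of $|e|/W$ over all $x$ and all heights in $[0,y]$. By (10), $|e|+|\partial_ye|\lesssim L^{-1}W$ at $y=0$. As long as $E\le\frac1{10}$,

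$$
|w_\delta^\alpha-R^\alpha|\lesssim W^{\alpha-1}(\delta+EW).
$$

Indeed, where $r_0\ge10\delta$ we have $|w_\delta-R|\le|R|/2$ along the whole vertical segment, so the two branches are consistent. Elsewhere both powers are $O(\delta^\alpha)$.

Since $\partial_y^2r_\delta=-D^2w_\delta^\alpha$, estimates (9) and (11) give $|\partial_y^2e|\lesssim(L^2E+L^{4/3})W$. Therefore

$$
E(y)\lesssim L^{-2/3}+L^2\int_0^y(y-y')E(y')\,\mathrm dy' .
$$

As $Ly\lesssim1$, Gronwall's inequality gives $E\lesssim L^{-2/3}$. By continuity, the assumption $E\le\frac1{10}$ therefore holds throughout. Integrating the bound on $\partial_y^2e$ once, we obtain

$$
w_\delta=\delta+R+O(L^{-2/3}W),\qquad w_\delta'=-\lambda R+O(L^{1/3}W). \tag{12}
$$

*The zero.* By symmetry, take $x\ge0$. By (7), $\lambda=\lambda_0(1+O(L^{-2/3}))$ for $|x-x_0|\le1/\lambda_0$. Outside this interval $|\log(r_0/\delta)|\ge\frac12$, so $|w_\delta|\gtrsim W$. Inside it, with $\zeta=\lambda_0(\xi-x_0)$,

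$$
\frac{w_\delta}\delta=1+\mathrm e^{-\zeta}+O(L^{-2/3}),\qquad\frac{w_\delta'}{\delta\lambda_0}=-\mathrm e^{-\zeta}+O(L^{-2/3}). \tag{13}
$$

If $Y\ge4/\lambda_0$, Rouché's theorem on $|\zeta-\mathrm i\pi|=\frac12$ gives a zero inside the strip, which is impossible. So $Y<4/\lambda_0$, and (12) shows that $r_\delta$ is bounded in the strip.

By (3) and Gronwall's inequality, $\|r_\delta^{(j)}\|_y$ is bounded for $j\le2$, with constants that may depend on $\delta$. Lemma 1 now gives a zero on the line $\operatorname{Im}\xi=Y$, and we set $y_*=Y$.

By (13), any such zero with $x\ge0$ satisfies $\zeta=\mathrm i\pi+O(L^{-2/3})$. On the convex part of the closed strip where $|\zeta-\mathrm i\pi|\le\frac12$, we have $\operatorname{Re}w_\delta'>0$. Hence $w_\delta$ is injective there, and the zero is unique.

Finally, integrating $w_\delta'$ downwards from $\xi_*$ gives

$$
w_\delta(x_*+\mathrm iy)=\delta\bigl(\mathrm e^{-\mathrm i\lambda_0y}-\mathrm e^{-\mathrm i\lambda_0y_*}\bigr)\bigl(1+O(L^{-2/3})\bigr).
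$$

The argument of the main term is $\frac\pi2-\frac12\lambda_0(y+y_*)$, which gives $\vartheta$. ∎

We define

$$
B=\frac{4\pi\,|w_\delta'(\xi_*)|^\alpha}{\Gamma(-\alpha)} .
$$

Part (iv) of the theorem follows from Proposition 4.

### 3.3 The wave core

Now fix $\delta$ and $\kappa$. A solution of

$$
r=(1-\nu)\Lambda*G(r)+\nu D^2q,\qquad q''+\Omega^2q=G(r) \tag{14}
$$

gives a solution of (4) with $Z=-Dq$. We first solve (14) with the resonant forcing removed:

$$
\rho=(1-\nu)\Lambda*G(\rho)+\nu D^2TG(\rho). \tag{15}
$$

By (1) and the invertibility of $\mathcal L$, the contraction principle gives a solution $\rho\in X$, continuous in $\eta$, with

$$\|\rho-r_\delta\|+\|\rho'-r_\delta'\|\lesssim\nu.$$

It is the only solution in $X$ with $\sup|\rho-r_\delta|\le\epsilon_0$, for a small fixed $\epsilon_0$. Indeed, the difference $f$ of two such solutions satisfies $\|\mathcal Lf\|\lesssim(\epsilon_0+\nu)\|f\|$.

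Put

$$g=G(\rho),\qquad q=Tg,\qquad w=\delta+\rho,\qquad M=\hat g(\Omega),\qquad N=\lfloor\alpha\rfloor.$$

Then $M$ is real and continuous in $\eta$, and $(\rho,q)$ solves (2). Let $Y$ be given by Lemma 1.

Since $M$ will be exponentially small, the real estimate $\rho=r_\delta+O(\nu)$ does not determine it. We must control $\rho$ up to its own singularities.

**Proposition 5.** *For small $\eta$, the norms $\|\rho^{(j)}\|_y$, $j\le N+2$, are bounded uniformly in $\eta$ and $0\le y<Y$. On $\operatorname{Im}\xi=Y$ the function $w$ has exactly two zeros, $\xi_\eta$ and $-\bar\xi_\eta$, and*

$$
\xi_\eta=\xi_*+O(\nu),\qquad w'(\xi_\eta)=w_\delta'(\xi_*)+O(\nu).
$$

*Outside any fixed neighbourhood of these zeros, $|w|$ is bounded below on this line, uniformly in $\eta$.*

*Proof. Estimates on horizontal lines.* Let $0\le y<Y$. Shifting the contour and integrating by parts gives

$$|M|\le2\Omega^{-j}\mathrm e^{-\Omega y}\|g^{(j)}\|_y.$$

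Also $\|\varphi^{(j)}\|_y\lesssim\Omega^j\mathrm e^{\Omega y}$, so the exponentials cancel in $M\varphi^{(j)}$. Since $q$ decays at both ends of the line,

$$
q(\xi)=\frac1\Omega\int_0^\infty\sin(\Omega t)\,(g-M\varphi)(\xi\pm t)\,\mathrm dt ,
$$

and we use the sign of $\operatorname{Re}\xi$. It follows that $\|M\varphi^{(j)}\|_y+\Omega\|q^{(j)}\|_y\lesssim\|g^{(j)}\|_y$.

One further integration by parts, together with (3), gives $\Omega\|M\varphi\|_y+\Omega^2\|q\|_y\lesssim\|g'\|_y$. Since $\Omega^{-2}=\nu/\kappa$, equation (2) yields

$$
\|\rho''-D^2g\|_y\lesssim\nu\|g'\|_y,\qquad\|\rho^{(j+2)}\|_y\lesssim\|g^{(j)}\|_y . \tag{16}
$$

*Comparison with $r_\delta$.* For $y<\min(Y,y_*)$, let $d(y)$ be the supremum of $\|\rho-r_\delta\|_{y'}+\|\rho'-r_\delta'\|_{y'}$ over $0\le y'\le y$. We claim that

$$\|g-G(r_\delta)\|_y\lesssim d(y)\quad\text{as long as } d(y)\le1.$$

By Proposition 4, $|w_\delta(\xi)|\asymp\min(1,|\xi-\xi_*|)$ for $\operatorname{Re}\xi\ge0$ and $0\le\operatorname{Im}\xi\le y_*$. Hence $|w_\delta(x+\mathrm iy')|\gtrsim|w_\delta(x+\mathrm iy)|$ for $0\le y'\le y$.

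Put $\epsilon=d(y)\mathrm e^{-|x|}$. If $|w_\delta|\ge2\epsilon$ on the vertical segment from $x$ to $x+\mathrm iy$, the branches are consistent and $|w^\alpha-w_\delta^\alpha|\lesssim\epsilon$. Otherwise $|w_\delta(x+\mathrm iy)|\lesssim\epsilon$, and both powers are $O(\epsilon^\alpha)$. This proves the claim.

By (3) and (16), $d(y)\lesssim\nu+\int_0^yd$. Therefore $d\lesssim\nu$ for all $y<\min(Y,y_*)$.

*The zero.* By (3) and (16), the quantity $H(y)=\|\rho\|_y+\|\rho'\|_y$ grows at a rate of at most $C(1+H)^\alpha$. So $\rho$, $\rho'$ and $\rho''$ remain uniformly bounded for $y<\min(Y,y_*+\epsilon_1)$, with $\epsilon_1>0$ independent of $\eta$. In this region, Taylor's formula gives

$$
w(\xi)=w_\delta'(\xi_*)(\xi-\xi_*)+O(\nu+|\xi-\xi_*|^2),\qquad w'(\xi)=w_\delta'(\xi_*)+O(\nu+|\xi-\xi_*|).
$$

Rouché's theorem on a circle of radius $C\nu$ about $\xi_*$ forces $Y\le y_*+C\nu$. Lemma 1 then gives a zero on $\operatorname{Im}\xi=Y$.

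For $\operatorname{Re}\xi\ge0$ and $0\le\operatorname{Im}\xi\le Y$ we now have $|w|\ge C^{-1}\min(1,|\xi-\xi_*|)-C\nu$. So every zero there is within $O(\nu)$ of $\xi_*$. The zero is unique, because $w'$ is close to the nonzero constant $w_\delta'(\xi_*)$ on a convex neighbourhood of it in the closed strip.

*Higher derivatives.* For $1\le j\le N$, the derivative $g^{(j)}$ is a sum of products of $w^{\alpha-i}$, with $i\le j<\alpha$, and derivatives of $\rho$ of orders between $1$ and $j$. Induction in (16) therefore bounds $\|\rho^{(j)}\|_y$ for $j\le N+2$. ∎

### 3.4 Contribution of the branch points

**Proposition 6.** *As $\eta\to0$,*

$$
M=B\,\Omega^{-\alpha-1}\mathrm e^{-y_*\Omega}\bigl[\cos(x_*\Omega+\vartheta)+O(\eta^\gamma)\bigr]. \tag{17}
$$

*Proof.* By Proposition 5 we may move the contour to the boundary of the strip:

$$
M=\mathrm e^{-\Omega Y}\int g(x+\mathrm iY)\,\mathrm e^{\mathrm i\Omega x}\,\mathrm dx .
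$$

On this line, $\rho$ has $N+2$ weak derivatives that are uniformly $O(\mathrm e^{-|x|})$. Away from the two zeros, the same is true of $g$.

For small real $t$, write

$$
w(\xi_\eta+t)=b\,(\mathrm it)\,J(t),\qquad b=-\mathrm iw'(\xi_\eta),\qquad J(t)=\frac1{w'(\xi_\eta)}\int_0^1w'(\xi_\eta+st)\,\mathrm ds .
$$

Then $w^\alpha=b^\alpha(\mathrm it)^\alpha J^\alpha$, with principal values for the last two powers. To identify the branch of $b^\alpha$, compare $\log w$ with $\log w_\delta$ at a fixed point just below $\xi_*$, where they differ by $O(\nu)$. This gives

$$
b^\alpha=|w_\delta'(\xi_*)|^\alpha\,\mathrm e^{\mathrm i\vartheta}\,(1+O(\nu)).
$$

We have $J(0)=1$, and $J$ has $N+1$ bounded derivatives. Differentiating $tJ(t)$ shows that $J^{(N+2)}=O(1/|t|)$. Consequently $(\mathrm it)^\alpha(J^\alpha-1)$ has $N+1$ continuous derivatives, and its next derivative is $O(|t|^{\alpha-N-1})$, which is integrable.

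Let $\psi$ be a fixed smooth cutoff of small support, equal to $1$ near $0$. Subtract $b^\alpha\psi(t)(\mathrm it)^\alpha$ from $g$ at $\xi_\eta$, and subtract its conjugate reflection at $-\bar\xi_\eta$. The remainder has $N+2$ uniformly integrable derivatives, so its Fourier transform is $O(\Omega^{-N-2})$.

For the subtracted term we use the classical formula [18]

$$
\int\psi(t)(\mathrm it)^\alpha\mathrm e^{\mathrm i\Omega t}\,\mathrm dt=\frac{2\pi}{\Gamma(-\alpha)}\,\Omega^{-\alpha-1}+O(\Omega^{-p})\quad\text{for every }p .
$$

The two zeros give complex conjugate contributions, so

$$
M=\frac{4\pi}{\Gamma(-\alpha)}\,\Omega^{-\alpha-1}\operatorname{Re}\bigl(b^\alpha\mathrm e^{\mathrm i\Omega\xi_\eta}\bigr)+O\bigl(\Omega^{-N-2}\mathrm e^{-\Omega Y}\bigr).
$$

Finally, $\Omega(\xi_\eta-\xi_*)=O(\Omega\nu)=O(\eta)$ and $N+1-\alpha=\gamma<1$. ∎

We define $\varepsilon(\eta)$ to be the error term in (17). It is continuous because $M$ is.

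### 3.5 Tail amplitude and anti-resonance conditions

The next proposition attaches a periodic tail to the core. It is proved in Appendix B.

**Proposition 7.** *For small $\eta$, system (4) has a solution with $r$ even and $\sup|r-r_\delta|\lesssim\nu$, which converges exponentially to periodic travelling waves as $x\to\pm\infty$. Its tail amplitude is*

$$
\mathcal A=\Omega^{-1}\bigl|M\sin(\Omega/2)\bigr|\bigl(1+O(\eta^3)\bigr).
$$

*If $M\sin(\Omega/2)=0$, this solution is a solitary wave.*

*Proof of the theorem.* Part (i) follows from Propositions 6 and 7, as does the existence statement in (ii).

For the converse in (ii), let $(r,Z)$ be a solitary wave with $\sup|r-r_\delta|\le\epsilon_0$, and suppose that $\Omega\notin2\pi\mathbb N$. Multiply the second equation of (4) by $\mathrm e^{\mathrm i\Omega x}$ and integrate. This gives $\sin(\Omega/2)\,\widehat{G(r)}(\Omega)=0$, so $\widehat{G(r)}(\Omega)=0$.

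By (1), $-DTG(r)$ is a decaying solution of the same oscillator equation as $Z$, so the two are equal. Hence $r$ solves (15). By uniqueness $r=\rho$, and therefore $M=0$.

For (iii), $\varepsilon$ is a continuous function of $\Omega$ of size $O(\Omega^{-\gamma})$. The intermediate value theorem gives a zero in each window (6), and there are none outside these windows. The windows are spaced by $\pi/x_*$. By (iv), we may choose $\delta_0$ so that $x_*>\frac12$. The spacing is then less than $2\pi$, so infinitely many $\Omega_m$ lie outside $2\pi\mathbb N$. ∎

## 4 Transition to zero precompression

For Hertzian contacts, $\Gamma(-3/2)=4\sqrt\pi/3$, and (5) becomes

$$
\mathcal A=3\sqrt\pi\,|w_\delta'(\xi_*)|^{3/2}\,\Omega^{-7/2}\mathrm e^{-y_*\Omega}\,\Bigl|\sin\frac\Omega2\Bigr|\,\bigl|\cos(x_*\Omega+\vartheta)+O(\eta^{1/2})\bigr| .
$$

The amplitude of $u_n-v_n$ is $c^{2/(\alpha-1)}\mathcal A$. This differs in three ways from the description of small precompression in [1].

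First, there are four dominant Stokes curves rather than two. The leading-order displacement satisfies $U''=-DG(r_\delta)$, so its strongest nearest singularities have real parts $\pm x_*\pm\frac12$. Interference between singularities a unit distance apart gives the sine in (5). Interference between the front and rear flanks of the pulse gives the cosine.

Second, the singularities are branch points at which the wave remains bounded, whereas the fitted profile has simple poles. The algebraic prefactor is therefore of order $\eta^{\alpha+2}$ rather than $\eta^{-1}$.

Third, the nearest singularities do not converge to fixed positions as $\delta\to0$. They approach the real axis like $1/L$ and move outwards like $\log L/\log\alpha$. Up to a large wavenumber $K$, the second family has at least $x_*K/\pi-O(1)$ members, while the first has $K/(2\pi)+O(1)$. The ratio of the two densities is at least $2x_*$, which tends to infinity as $\delta\to0$.

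These statements do not conflict with the simulations of [1] at $\Delta=0$. The prefactor $|B|\asymp(\delta L)^\alpha$ vanishes with $\delta$, and (5) describes the limit $\eta\to0$ at fixed $\delta>0$. Our nanoptera are also exact two-sided waves, whereas those of [1] are one-sided and metastable.

## 5 Conclusions and Discussion

We proved an asymptotic formula for the tails of nanoptera in weakly precompressed woodpile chains, and determined when a symmetric solitary wave exists near the leading-order wave. The family $\Omega\in2\pi\mathbb N$ is that of [5–7]. The formula (5) and the family (6) are new. Both arise from complex zeros of the overlap, which are singular points of the force only when $\alpha$ is not an integer.

The threshold $\delta_0$ is not explicit. We have shown that each window in (6) contains at least one anti-resonance, but not that it contains exactly one. Stability of the new waves is not addressed.

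Two regimes remain open. At exactly zero precompression, the zeros found here have escaped to infinity, and the nearest singularities must be located in another way. At strong precompression, one would need to decide whether the continued overlap vanishes before it becomes unbounded.

## Appendix A. The uncompressed solitary wave

We prove Lemma 2.

**Existence.** We use the improvement step of [13], restricted to log-concave functions. Maximize

$$\mathcal P(\psi)=\int(\Pi*\psi)^{\alpha+1}\,\mathrm dx$$

over even log-concave $\psi\ge0$ with $\|\psi\|_{L^2}\le1$. Such functions satisfy $\psi\le(2|x|)^{-1/2}$, so $\Pi*\psi\lesssim(1+|x|)^{-1/2}$. Since $\alpha+1>2$, Helly's selection theorem and dominated convergence give a maximizer $\psi\ne0$.

Convolution preserves log-concavity [19], so $\tilde\psi=\Pi*(\Pi*\psi)^\alpha$ is log-concave. By convexity of $\mathcal P$,

$$
\mathcal P\bigl(\tilde\psi/\|\tilde\psi\|_{L^2}\bigr)\ge\mathcal P(\psi)+(\alpha+1)\bigl(\|\tilde\psi\|_{L^2}-\langle\tilde\psi,\psi\rangle\bigr).
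$$

Maximality forces $\tilde\psi$ to be a multiple of $\psi$. Hence a multiple $r_0$ of $\Pi*\psi$ solves $r_0=\Lambda*r_0^\alpha$. It is even and log-concave and tends to zero. The equation shows that it is positive, and therefore smooth.

**The tail.** Put $F=r_0^\alpha$. For $x\ge1$,

$$
r_0(x)=\int_0^2\min(t,2-t)\,F(x-1+t)\,\mathrm dt . \tag{18}
$$

Thus $\frac18F(x-\frac12)\le r_0(x)\le F(x-1)$, that is,

$$\alpha h(x-1)\le h(x)\le\alpha h(x-\tfrac12)+\log8.$$

For large $x$ this gives $h(x+1)\lesssim h(x)$. By convexity of $h$,

$$
(1-1/\alpha)h(x)\le h(x)-h(x-1)\le\lambda(x)\le h(x+1)-h(x)\lesssim h(x).
$$

The ratio $F(x-1+t)/F(x-1)$ is at most $\mathrm e^{-\alpha\lambda(x-1)t}$, and for $t\le1$ it is at least $\mathrm e^{-\alpha\lambda(x)t}$. By (18),

$$a(x):=F(x-1)/r_0(x)\asymp h(x)^2.$$

Hence $0\le h(x)-\alpha h(x-1)=\log a(x)=O(x)$. Dividing by $\alpha^x$ and summing gives $h\asymp\alpha^x$. In particular $r_0\in X$.

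The equation $r_0''=D^2F$ reads

$$
\lambda^2-\lambda'=a+O(1), \tag{19}
$$

so $0\le\lambda'\lesssim\alpha^{2x}$. To improve this, divide the integrand of (18) by $r_0(x)$ and regard it as a probability density in $t$. This density is at most $C\alpha^{2x}t\exp(-\alpha^xt/C)$. Differentiating $r_0=\Lambda*F$ once and twice gives

$$
\lambda(x)=\alpha\,\mathbb E\,\lambda(x-1+t),\qquad\lambda'(x)=\alpha\,\mathbb E\,\lambda'(x-1+t)-\alpha^2\operatorname{Var}\lambda(x-1+t).
$$

The contribution of $t>\frac14$ to $\mathbb E\lambda'$ is $O(1)$. Therefore $S(x)=\sup_{[0,x]}\lambda'$ satisfies $S(x)\le\alpha S(x-\frac34)+C$, and so $S(x)\lesssim\alpha^{4x/3}$. This proves (7).

Also

$$0\le\lambda(x)-\alpha\lambda(x-1)\le\alpha S(x+1)\,\mathbb E t\lesssim\alpha^{x/3}.$$

With (19), this proves (8).

**Invertibility.** The operator $f\mapsto\Lambda*(r_0^{\alpha-1}f)$ is compact on $X$. So it suffices to show that $f=\alpha\Lambda*(r_0^{\alpha-1}f)$ and $f\in X$ imply $f=0$. We use a monotonicity argument of the kind familiar from total positivity [17].

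Let $Pv=r_0^{-1}\Lambda*(Fv)$. This operator is symmetric for the weight $r_0^{\alpha+1}$. The even function $u=f/r_0$ satisfies $u=\alpha Pu$, and also $\lambda=\alpha P\lambda$. Direct differentiation gives

$$
r_0(x)^2(Pv)'(x)=\iint_{s>t}K(x,s,t)\,F(s)F(t)\,\bigl(v(s)-v(t)\bigr)\,\mathrm ds\,\mathrm dt , \tag{20}
$$

where

$$K=\Lambda'(x-s)\Lambda(x-t)-\Lambda(x-s)\Lambda'(x-t).$$

Since $\Lambda'/\Lambda$ is strictly decreasing on $(-1,1)$, the kernel $K$ is positive for $x-1<t<s<x+1$. It vanishes for almost all other $s>t$.

Take $v(x)=\int_0^x|u'|$. Then $|u(s)-u(t)|\le v(s)-v(t)$, so (20) gives $(\alpha Pv-v)'\ge0$. On the other hand,

$$
\int r_0^{\alpha+1}(\alpha Pv-v)'=(\alpha+1)\int r_0^{\alpha+1}\lambda\,(\alpha Pv-v)=(\alpha+1)\int r_0^{\alpha+1}v\,(\alpha P\lambda-\lambda)=0 .
$$

The bound $|v|\lesssim|x|(1+|\lambda|)/r_0$ and (7) justify these integrations. Hence $v'=\alpha(Pv)'$ everywhere.

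By (20), if $v'(x)=0$ then $v'=0$ on $[x-1,x+1]$. Since $u'(0)=0$, it follows that $u$ is constant. Then $u=\alpha Pu=\alpha u$, so $u=0$. ∎

## Appendix B. Construction of the tail

We prove Proposition 7. The approach is that of Beale [15], which was applied to mass-in-mass lattices in [8]. We decrease $\delta_0$ so that $G'(0)\le\frac14$.

**Periodic waves.** Work in the Banach algebra of series $f=\sum_{j\ge0}f_j\cos j\theta$ with norm $|f|_1=\sum|f_j|$. For $|A|\le1$, seek a solution $r=p(\omega x)$, $q=Q(\omega x)$ of (14) with

$$
p=A\tilde p,\qquad Q=A\cos\theta+\tilde Q,\qquad\tilde Q_1=0,\qquad\tilde Q_j=\frac{G(p)_j}{\Omega^2-j^2\omega^2}\quad(j\ne1).
$$

Put $G_A(\tilde p)=G(A\tilde p)/A$, extended continuously to $A=0$. The remaining equations are

$$
\tilde p=-4\nu\sin^2(\omega/2)\cos\theta+K_\omega G_A(\tilde p),\qquad\omega=\bigl(\Omega^2-G_A(\tilde p)_1\bigr)^{1/2}. \tag{21}
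$$

Here $K_\omega$ multiplies the $j$-th coefficient by

$$(1-\nu)\hat\Lambda(j\omega)-\frac{4\nu\sin^2(j\omega/2)}{\Omega^2-j^2\omega^2},$$

with the second term omitted for $j=1$.

For $|\omega-\Omega|\le1$, the operator $K_\omega$ has norm at most $1$ and is uniformly Lipschitz in $\omega$. As $G$ is analytic near $0$, the map $G_A$ has Lipschitz constant at most $\frac12$ on $|\tilde p|_1\le8\nu$. So (21) defines a contraction on this set. Its fixed point is continuous in $A$ and satisfies

$$
|p|_1\le8\nu|A|\sin^2\frac\omega2,\qquad|\omega-\Omega|\lesssim\frac\nu\Omega\sin^2\frac\omega2,\qquad\sum_j(1+j)|\tilde Q_j|\lesssim\frac{|p|_1}{\Omega^2}. \tag{22}
$$

**Joining the tail to the core.** For an even periodic $f$, define

$$
f_\pm(x)=f(\omega x\mp\pi/2),\qquad f^\sharp=\tfrac12(1+\sigma)f_++\tfrac12(1-\sigma)f_- .
$$

The function $f^\sharp$ is even, and $\cos^\sharp=\sigma\sin\omega x$. Seek a solution of (14) in the form

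$$
r=\rho+p^\sharp+f_1,\qquad q=Tg+Q^\sharp+f_2,\qquad f_1,f_2\in X .
$$

Define

$$
\begin{aligned}
\mathcal N&=G(\rho+p^\sharp+f_1)-G(\rho)-G(p)^\sharp,\\
E_1&=(1-\nu)\Lambda*G(p)^\sharp+\nu D^2Q^\sharp-p^\sharp,\\
E_2&=\sigma'(Q_+-Q_-)'+\tfrac12\sigma''(Q_+-Q_-)-2\Omega A\varphi .
\end{aligned}
$$

Then (14) becomes

$$
f_1=(1-\nu)\Lambda*\mathcal N+\nu D^2f_2+E_1,\qquad f_2''+\Omega^2f_2=\mathcal N-E_2+(M-2\Omega A)\varphi .
$$

We estimate the three terms.

- The term $E_1$ would vanish if $\sigma$ were constant. Hence $|E_1|\lesssim\nu|A|\mathrm e^{-2|x|}$.
- In $E_2$, the contribution of $A\cos\theta$ cancels $2\Omega A\varphi$ up to $O\bigl(|A|\Omega|\omega-\Omega|(1+|x|)\mathrm e^{-2|x|}\bigr)$. With (22), this gives $\|E_2\|\lesssim\nu|A|$.
- At $f_1=0$ we have $|\mathcal N|\lesssim|p|_1(|\rho|+1-\sigma^2)$. On a ball $\|f_1\|\le C\nu$, the map $f_1\mapsto\mathcal N-G'(r_\delta)f_1$ has Lipschitz constant $O(\nu)$ in $X$.

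Set $f_2=T(\mathcal N-E_2)$. The first equation becomes

$$
\mathcal Lf_1=\Lambda*\bigl(\mathcal N-G'(r_\delta)f_1\bigr)-\nu\Lambda*\mathcal N+\nu D^2T(\mathcal N-E_2)+E_1 .
$$

The contraction principle gives a solution with $\|f_1\|\lesssim\nu|A|$. It is continuous in $A$. Indeed, the periodic coefficients are bounded and depend continuously on $A$, locally uniformly in $x$, and they multiply functions that are $o(\mathrm e^{-|x|})$.

By (1), the second equation holds precisely when

$$
2\Omega A=M+(\mathcal N-E_2)^\wedge(\Omega).
$$

The last term is continuous in $A$ and of size $O(\nu|A|)$. The intermediate value theorem gives a solution $A\in[-1,1]$, and it satisfies

$$
A=\frac M{2\Omega}\bigl(1+O(\eta^3)\bigr).
$$

**The amplitude.** As $x\to\pm\infty$, the function $Z=-Dq$ converges exponentially to

$$
-DQ_\pm=\mp2A\sin(\omega/2)\cos\omega x+O(|\tilde Q|_1).
$$

By (22), $\sin(\omega/2)=\sin(\Omega/2)(1+O(\eta^3))$ and $|\tilde Q|_1\lesssim\eta^4|A\sin(\omega/2)|$. This gives the stated formula for $\mathcal A$.

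If $M\sin(\Omega/2)=0$, then $A\sin(\omega/2)=0$. In that case (22) gives $p=0$ and $DQ_\pm=0$. Hence $r\in X$ and $Z\to0$, so the solution is a solitary wave. ∎
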